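\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Cset}{2^\omega}
\newcommand{\grG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\seqeps}{\seq{\eps_n}}
\newcommand{\hm}{\mathscr H}
\newcommand{\pack}{\mathscr P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\sssmz}{\ensuremath{\boldsymbol{\mathsf{Smz}}^{\sharp\sharp}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
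\title[Null-additive sets and strict measure zero]
{Null-additive sets and strict measure zero:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zindulka proved that a subset of a locally compact Polish group is
null-additive if all of its packing measures vanish, and that the converse
holds in the Cantor set, Euclidean spaces and tori. We give a short
self-contained proof of both implications. It works in every locally compact
Polish group, so it also answers his question about the converse.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Borel's sets of strong measure zero~\cite{Borel} can be recognized both by
measuring them and by translating them. On the line they are the sets on
which all Hausdorff measures vanish (Besicovitch~\cite{Bes}), and also the
sets $X$ such that $X+M\neq\Rset$ whenever $M$ is meager (Galvin, Mycielski
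and Solovay~\cite{GMS}).

Zindulka~\cite{Z} found a theorem of the same kind for packing measures. Let
$\grG$ be a locally compact Polish group. A set $X\subs\grG$ is
\emph{null-additive} if $XN$ is Haar null for every Haar null set $N$. It has
\emph{strict measure zero} (\sssmz{} for short) if $\pack^\phi(X)=0$ for every
gauge $\phi$, where $\pack^\phi$ is the packing measure. His theorem has two
parts.

\textbullet{}
Every \sssmz{} set in $\grG$ is null-additive \cite[Theorem 6.7]{Z}. The proof
passes through weighted Hausdorff measures, Struble's metric~\cite{Struble} and
a representation of Haar measure extracted from Bandt's paper~\cite{Bandt}.

\textbullet{}
The converse holds in $\Cset$, $\Rset^n$ and $\Tset^n$
\cite[Theorems 5.1 and 6.10]{Z}. For $\Cset$ (see also~\cite{Z12}) it is derived
from Shelah's characterization of null-additive sets \cite[Theorem 13]{Sh}. A
transfer theorem of Weiss~\cite{W} carries it to the line, and a product
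theorem for packing measures carries it to higher dimensions.

\smallskip
Whether the converse holds in all locally compact Polish groups is Question~7.1
of~\cite{Z}. We prove both parts, and answer this question, without using any
of the results just listed.

\begin{thm}\label{main}
Let $\grG$ be a locally compact Polish group with any compatible metric. A set
$X\subs\grG$ has strict measure zero if and only if it is null-additive.
\end{thm}

Section~\ref{sec:measures} fixes the definitions and lists the textbook facts
we use. In Section~\ref{sec:smz} strict measure zero is restated in terms of
separated sets. Theorem~\ref{main} is proved in Section~\ref{sec:groups}.
Section~\ref{sec:reals} recovers the additional equivalent condition that
\cite{Z} gives for sets of reals, and Section~\ref{sec:rem} records two
consequences.

\subsection*{Sources of the proof}
The closest earlier argument is Shelah's, in $\Cset$. The use of Baire category
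in Theorem~\ref{converse} is that of \cite[Lemma 9]{Sh}; compare also
Bartoszy\'nski~\cite{Bar}. Lemma~\ref{key} is modeled on \cite[Lemma 10]{Sh},
where the first coordinates of a point select a block of later coordinates to
be tested, so that certain translates of a set become independent. The new step
is to replace blocks of coordinates by scales, and independence by the
disjointness of the layers that surround a set, much as in the proof that
porous sets are null. This is why one argument serves all groups.
Lemma~\ref{thin} is a variant of \cite[Theorem 3.6]{Z}. The proof of
Theorem~\ref{direct} has the outline of that of \cite[Theorem 6.5]{Z}, but
works with Haar measure itself.

\smallskip
We write $\abs F$ for the cardinality of $F$ and $e$ for the identity of $\grG$.
In a metric space, $B(x,r)$ is the \emph{open} ball and
$B(E,r)=\bigcup_{x\in E}B(x,r)$.

\section{Packing measure and Haar measure}\label{sec:measures}

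\subsection*{Packing measure}
We use the conventions of~\cite{Z}. By a \emph{gauge} we mean a nondecreasing
right-continuous function $\phi\colon[0,\infty)\to[0,\infty)$ that vanishes at
$0$ and nowhere else. A \emph{$\delta$-fine packing} of a set $E$ in a metric
space is a family of pairs $(x_i,r_i)\in E\times(0,\delta]$ with
$d(x_i,x_j)>r_i$ for $i\neq j$. Let $\pack_\delta^\phi(E)$ be the supremum of
$\sum_i\phi(2r_i)$ over these packings, and put
\[
  \pack_0^\phi(E)=\inf_{\delta>0}\pack_\delta^\phi(E),\qquad
  \pack^\phi(E)=\inf\Bigl\{\sum_{k\in\omega}\pack_0^\phi(E_k):
  E\subs\bigcup_{k\in\omega}E_k\Bigr\}.
\]
Since each $\pack^\phi$ is an outer measure, the \sssmz{} sets form a
$\sigma$-ideal.

\subsection*{Haar measure}
Throughout, $\grG$ is a locally compact Polish group and $\mu$ is its left Haar
measure. It is finite on compact sets and is inner and outer regular. A set is
\emph{null} if it lies in a Borel set of measure zero. The null-additive sets
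clearly form a $\sigma$-ideal.

By the Birkhoff--Kakutani theorem \cite[Theorem 9.1]{K}, $\grG$ has a compatible
left-invariant metric $d$. We fix one, scaled so that $B(e,1)$ has compact
closure. Then $B(E,r)=E\,B(e,r)$ and $xB(E,r)=B(xE,r)$. If $D$ is compact, the
open sets $B(D,r)$ and $B(e,r)D$ have finite measure for $r\leq1$ and decrease
to $D$ as $r\to0$. Hence
\begin{equation}\label{shrink}
  \lim_{r\to0}\mu\bigl(B(D,r)\bigr)=\lim_{r\to0}\mu\bigl(B(e,r)D\bigr)=\mu(D).
\end{equation}
If $\grG$ is not discrete, then $\mu$ is atomless. By Sierpi\'nski's
theorem~\cite{Sier}, a Borel set $Q$ of finite measure then has Borel subsets of
every measure in $[0,\mu(Q)]$. So, by inner regularity, for $0<\eta\leq\frac12$
there is a compact set $Q'\subs Q$ with
\begin{equation}\label{portion}
  \eta\mu(Q)\leq\mu(Q')\leq2\eta\mu(Q).
\end{equation}

\section{Strict measure zero}\label{sec:smz}

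A set is \emph{$\eps$-separated} if its distinct points are more than $\eps$
apart. Let $S_Y(\eps)$ be the supremum of the cardinalities of finite
$\eps$-separated subsets of $Y$. If $S_Y(\eps)$ is finite, then a set $F$ that
attains it satisfies $Y\subs B(F,2\eps)$.

\begin{defn}
Let $\seqeps$ be a sequence of positive reals. A set $Y$ is
\emph{$\seqeps$-thin} if there are $c$ and $m$ such that
$S_Y(\eps_n)\leq c\,2^n$ for all $n\geq m$.
\end{defn}

\begin{lem}\label{thin}
A metric space $X$ is \sssmz{} if and only if, for every sequence $\seqeps$ of
positive reals, $X$ is a countable union of $\seqeps$-thin sets.
\end{lem}
\begin{proof}
$\Rightarrow$ Making $\eps_n$ smaller can only increase $S_Y(\eps_n)$, so we may
assume that $\eps_n$ decreases strictly to $0$. Take a piecewise linear gauge
with $\phi(2\eps_n)=2^{-n}$. As $\pack^\phi(X)=0$, the space $X$ is a countable
union of sets $Y$ with $\pack_0^\phi(Y)<1$. An $\eps_n$-separated set $F\subs Y$
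gives the packing $\{(x,\eps_n):x\in F\}$. Hence
$2^{-n}S_Y(\eps_n)\leq\pack^\phi_{\eps_n}(Y)<1$ for all large $n$.

$\Leftarrow$ Given $\phi$, choose $\eps_n$ decreasing strictly to $0$ with
$\phi(2\eps_n)\leq4^{-n}$. Let $Y$ be $\seqeps$-thin. In any packing of $Y$, the
centers $x_i$ with $\eps_{n+1}<r_i\leq\eps_n$ are $\eps_{n+1}$-separated. So for
all large $l$
\[
  \pack^\phi_{\eps_l}(Y)\leq\sum_{n\geq l}c\,2^{n+1}4^{-n}=c\,2^{2-l}.
\]
Thus $\pack_0^\phi(Y)=0$ for every such $Y$, and $\pack^\phi(X)=0$.
\end{proof}

The condition of the lemma is unaffected by passing to a uniformly equivalent
metric. Any two compatible metrics on $\grG$ are uniformly equivalent on each
compact set, and $\grG$ is $\sigma$-compact. Therefore all compatible metrics
give the same \sssmz{} subsets of $\grG$, and we may work with the
left-invariant metric $d$.

\section{Null-additive sets in locally compact Polish groups}\label{sec:groups}

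Theorem~\ref{main} is the conjunction of Theorems~\ref{direct}
and~\ref{converse}.

\subsection*{From strict measure zero to null-additivity}

\begin{thm}\label{direct}
Every \sssmz{} set $X\subs\grG$ is null-additive.
\end{thm}
\begin{proof}
Let $N$ be null. We first find compact sets $C_n$ with $\mu(C_n)<4^{-n}$ such
that each point of $N$ lies in infinitely many of them.

Any open set $O$ is a union of compact sets $L_k$ with $L_0=\emptyset$ and
$L_k\subs\inter L_{k+1}$. The compact sets $L_{k+1}\setminus\inter L_k$ cover
each point of $O$ once or twice, so their measures add up to at most $2\mu(O)$.
Apply this to open sets $O_i\supseteq N$ with $\mu(O_i)<2^{-i}$, and list all
the resulting compact sets in one sequence $\seq{D_k}$. It covers each point of
$N$ infinitely often, and $\sum_k\mu(D_k)<\infty$. Choose $k_0<k_1<\cdots$ with
$\sum_{k\geq k_n}\mu(D_k)<4^{-n}$ and let $C_n=\bigcup_{k_n\leq k<k_{n+1}}D_k$.

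By \eqref{shrink} there are $\eps_n>0$ with
$\mu\bigl(B(e,2\eps_n)C_n\bigr)<4^{-n}$. By Lemma~\ref{thin} it suffices to show
that $YN$ is null for every $\seqeps$-thin set $Y$. For large $n$ there is a set
$F_n$ with $\abs{F_n}\leq c\,2^n$ and $Y\subs F_nB(e,2\eps_n)$. So for all
large $l$
\[
  YN\subs\bigcup_{n\geq l}F_nB(e,2\eps_n)C_n,
\]
and the right-hand side has measure at most
$\sum_{n\geq l}c\,2^n4^{-n}=c\,2^{1-l}$.
\end{proof}

\subsection*{From null-additivity to strict measure zero}
We need a small open set $A$ such that no set $K$ of substantial measure avoids
many separated translates of $A$. We cut a compact set into cells and let $A$
fill about an $\eta$-fraction of each cell, evenly spread, at a different scale
in each cell. Translates of different cells then occupy different layers
around~$K$. It is essential that the constant below does not depend on $\eps$.

\begin{lem}\label{key}
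Suppose that $\grG$ is not discrete and $L\subs\grG$ is compact and nonempty.
There is a constant $c$ such that for all $\eps>0$ and $0<\eta\leq\frac12$ there
is an open set $A$ with the following properties.
\begin{enum}
\item $\mu(A)\leq c\eta$.
\item If $K\subs L$ is Borel, $F\subs L$ is finite and $\eps$-separated, and
$K\cap FA=\emptyset$, then $\eta\abs F\mu(K)\leq c$.
\end{enum}
\end{lem}
\begin{proof}
Put $C=L^{-1}L$ and $c=\max\{2\mu(C)+1,\,\mu(B(L,1))\}$. By compactness, $C$ can
be partitioned into Borel sets $P_0,\dots,P_{p-1}$, each $P_j$ lying in some
right translate $B(e,\eps/2)t_j$. Since $xP_j\subs B(x,\eps/2)t_j$, we have
\begin{equation}\label{cells}
  xP_j\cap yP_j=\emptyset\quad\text{whenever }d(x,y)>\eps.
\end{equation}

We define scales $1=r_0>r_1>\dots>r_p>0$ by recursion. Given $r_j$, partition
$P_j$ into a finite family $\QQ_j$ of nonempty Borel sets of diameter less than
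$r_j$. For each $Q\in\QQ_j$ take a compact set $Q'\subs Q$ as in
\eqref{portion}. The union $D_j$ of these sets $Q'$ is compact, and
$\mu(D_j)\leq2\eta\mu(P_j)$. By \eqref{shrink} we can choose $r_{j+1}<r_j$ with
\[
  \mu\bigl(B(D_j,r_{j+1})\bigr)\leq2\eta\mu(P_j)+\eta/p.
\]
The open set $A=\bigcup_{j<p}B(D_j,r_{j+1})$ satisfies (i).

Let $K$ and $F$ be as in (ii). Call a pair $(x,Q)$ \emph{active} if $x\in F$,
$Q\in\QQ_j$ for some $j$, and $xQ$ meets $K$. For such a pair
\begin{equation}\label{layer}
  xQ'\subs B(K,r_j)\setminus B(K,r_{j+1}).
\end{equation}
Indeed, $xQ$ meets $K$ and has diameter less than $r_j$, so $xQ\subs B(K,r_j)$.
On the other hand, $B(xQ',r_{j+1})\subs xA$ is disjoint from $K$.

The sets $xQ'$, for active $(x,Q)$, are pairwise disjoint. For different $j$
this follows from \eqref{layer}. For the same $j$ and different $x$ it follows
from \eqref{cells}. For the same $j$ and $x$ it holds because $\QQ_j$ is a
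partition. By \eqref{layer}, all of these sets lie in $B(L,1)$.

Finally, for each $x\in F$ we have $K\subs L\subs xC$, so the sets $xQ$ with
$(x,Q)$ active cover $K$. Therefore
\[
  \eta\abs F\mu(K)\leq\sum_{(x,Q)\text{ active}}\eta\mu(xQ)
  \leq\sum_{(x,Q)\text{ active}}\mu(xQ')\leq\mu\bigl(B(L,1)\bigr)\leq c.
  \qedhere
\]
\end{proof}

\begin{thm}\label{converse}
Every null-additive set $X\subs\grG$ is \sssmz{}.
\end{thm}
\begin{proof}
If $\grG$ is discrete, then $X$ is countable and hence \sssmz{}. So let $\grG$
be nondiscrete. Since both properties define $\sigma$-ideals, we may assume
that $X$ lies in a compact set $L$ of positive measure.

Given $\seqeps$, let $A_n$ be the open set that Lemma~\ref{key} provides for
$\eps=\eps_n$ and $\eta=2^{-n-1}$. As $\sum_n\mu(A_n)<\infty$, the set
$N=\bigcap_m\bigcup_{n\geq m}A_n$ is null. Hence so is $XN$, and there is a
compact set $Z\subs L\setminus XN$ of positive measure. After removing from $Z$
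the union of its relatively open null subsets, which is null, we may assume that
every nonempty relatively open subset of $Z$ has positive measure. Let
$\mathcal B$ be a countable base of $Z$ consisting of nonempty sets. For
$K\in\mathcal B$ and $m\in\omega$ put
\[
  Y_{K,m}=\{x\in X:\forall n\geq m\ \ K\cap xA_n=\emptyset\}.
\]

These countably many sets cover $X$. Indeed, if $x\in X$, then
$Z\cap xN=\emptyset$, so the closed sets $Z\setminus\bigcup_{n\geq m}xA_n$,
$m\in\omega$, cover $Z$. By the Baire category theorem one of them contains some
$K\in\mathcal B$, which means that $x\in Y_{K,m}$.

By Lemma~\ref{key}(ii),
\[
  S_{Y_{K,m}}(\eps_n)\leq\frac{2c}{\mu(K)}\,2^n\quad\text{for all }n\geq m.
\]
So each $Y_{K,m}$ is $\seqeps$-thin, and $X$ is \sssmz{} by Lemma~\ref{thin}.
\end{proof}

\section{Null-additive sets of reals}\label{sec:reals}

For sets of reals, \cite[Theorem 5.1]{Z} contains a third equivalent condition,
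which follows just as directly. Give $\Cset$, $\Rset$ and $\Tset$ their usual
metrics, so that the linear Hausdorff measure $\hm^1$ is a Haar measure, and give
products the maximum metric.

\begin{thm}\label{reals}
Let $\grG$ be $\Cset$, $\Rset$ or $\Tset$. A set $X\subs\grG$ is null-additive if
and only if $\hm^1(X\times N)=0$ for every null set $N\subs\grG$.
\end{thm}
\begin{proof}
Addition is Lipschitz, so $\hm^1(X\times N)=0$ implies $\hm^1(X+N)=0$.

Conversely, let $X$ be null-additive and let $N$ be null. There are sets $E_k$
covering each point of $N$ infinitely often, and numbers $s_k>0$ with
$\diam E_k\leq s_k$ and $\sum_ks_k<\infty$. Choose $k_0<k_1<\cdots$ with
$\sum_{k\geq k_n}s_k<4^{-n}$, and let
$\eps_n=\frac14\min\{s_k:k_n\leq k<k_{n+1}\}$. By Theorem~\ref{converse} and
Lemma~\ref{thin}, it suffices to show that $\hm^1(Y\times N)=0$ for every
$\seqeps$-thin set $Y$. For large $n$ take $F_n$ with $\abs{F_n}\leq c\,2^n$ and
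$Y\subs B(F_n,2\eps_n)$. For all large $l$ the sets
\[
  B(x,2\eps_n)\times E_k\qquad(n\geq l,\ x\in F_n,\ k_n\leq k<k_{n+1})
\]
cover $Y\times N$. Each has diameter at most $s_k$, so their diameters add up to
at most $c\,2^{1-l}$.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection*{Sharply additive sets}
The next statement answers Question~7.6(i) of~\cite{Z}.

\begin{coro}
If $X\subs\grG$ is null-additive and $N$ is null, then there is a
$\sigma$-compact set $H\supseteq X$ such that $HN$ is null.
\end{coro}
\begin{proof}
The proof of Theorem~\ref{direct} gives a sequence $\seqeps$ such that $YN$ is
null for every $\seqeps$-thin set $Y$. By Theorem~\ref{converse} and
Lemma~\ref{thin}, countably many such sets cover $X$. Separation is defined by a
strict inequality, so their closures are $\seqeps$-thin too. Let $H$ be the union
of the closures.
\end{proof}

\subsection*{Left and right}
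The side on which $X$ multiplies null sets does not matter.

\begin{coro}
A set $X\subs\grG$ is null-additive if and only if $NX$ is null for every null
set $N$.
\end{coro}
\begin{proof}
Inversion preserves null sets, so the second condition says that $X^{-1}$ is
null-additive. Since $d(x^{-1},y^{-1})$ is a compatible metric, $X^{-1}$ is
\sssmz{} if and only if $X$ is. Apply Theorem~\ref{main}.
\end{proof}

\end{document}
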